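# A Leading Order Theory for the Vibrational Levels of an Arbitrary Bound Molecule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading behavior of the low-lying levels of a molecule with Coulomb interactions as the nuclear masses tend to infinity. The only hypothesis is that the molecule binds, which is known for every neutral molecule. The minima of the electron energy surface may be degenerate or non-isolated, electron levels may cross there, and each nuclear mass may be scaled by its own power of $\epsilon$. We prove that the $k$-th level equals $E_0+c_k\epsilon^a+o(\epsilon^a)$, with $0<c_k<\infty$ and a rational exponent $a$ given by an uncertainty principle.

The result rests on a general theorem: the low-lying eigenvalues of every subanalytic family of Schrödinger operators with non-negative matrix potentials obey a power law.

## 1 Introduction

For nuclear masses of order $\epsilon^{-4}$, the Born–Oppenheimer approximation places the lowest levels of a molecule at a distance of order $\epsilon^2$ above the minimum $E_0$ of the electron energy surface. Rigorous expansions were obtained by Combes, Duclos and Seiler [CDS], Hagedorn [Ha], and Klein, Martinez, Seiler and Wang [KMSW]. They rely on an isolated electron level with a non-degenerate minimum, modulo rotations.

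These conditions can rarely be verified, and they can be inappropriate. Hagedorn and Joye [HJ1] observed that the surface of $FHF^-$ is almost flat along the Hydrogen bond. They scaled the Hydrogen mass separately and built quasimodes for a smooth collinear model from a quartic normal form. Non-symmetric bonds required another normal form [HJ2], and Renner–Teller intersections a third [He]. Each of these theories starts from an assumed shape of the surface.

We prove a law that needs no such assumption. For every bound molecule, the $k$-th level satisfies

$$\mathcal E_k(\epsilon)=E_0+c_k\,\epsilon^a+o(\epsilon^a),\qquad 0<c_k<\infty,\quad a\in\mathbb Q. \tag{1.1}$$

The setting goes beyond the earlier ones in three ways:

1. Nothing is assumed about the shape of the surface or the multiplicity of the electronic ground state. For neutral molecules, (1.1) is unconditional.
2. Each nuclear mass may carry its own rational power of $\epsilon$.
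3. We treat the actual $k$-th eigenvalue of the three-dimensional Coulomb Hamiltonian. With three or more nuclei, the angular momentum may be fixed.

We deduce (1.1) from a theorem on Schrödinger operators with arbitrary subanalytic matrix potentials. Previous semiclassical results concern particular classes of wells, such as non-degenerate [Si], homogeneous [MR], product [MT] or flat ones [BP]. The formula for $a$ is a version of the Fefferman–Phong uncertainty principle [Fe]. The main difficulty is the existence of $c_k$. Near a crossing, the electronic eigenvectors can turn on scales much shorter than the vibrational one, and these scales contribute at leading order.

Unlike [HJ1], we obtain only the leading term, and we have no closed formula for $c_k$. An example below shows that the general theorem admits no remainder of power type.

Section 2 describes the model and gives examples. Section 3 contains the main results, Theorems 3.6 and 3.8. The technical lemmas are proved in Section 4.

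## 2 Description of the Model

We consider $m+1\ge2$ distinguishable nuclei with charges $Z_j>0$ and masses $M_j=\bar M_j\,\epsilon^{-\kappa_j}$, $0\le j\le m$. The $\kappa_j$ are positive rationals, labeled so that $\kappa:=\kappa_1$ is the smallest. There are finitely many electrons, of mass 1.

We measure all positions from nucleus $0$, so $x_0=0$ and $x=(x_1,\dots,x_m)\in\mathbb R^n$, with $n=3m$. After removal of the center of mass, the Hamiltonian is

$$H(\epsilon)=\sum_{j=1}^m\frac{|P_j|^2}{2M_j}+\frac{|\sum_jP_j+\sum_ip_i|^2}{2M_0}+h(x),$$

where $P_j$ and $p_i$ are the nuclear and electronic momenta, and

$$h(x)=\sum_i\Big(\frac{|p_i|^2}2-\sum_{j=0}^m\frac{Z_j}{|y_i-x_j|}\Big)+\sum_{i<i'}\frac1{|y_i-y_{i'}|}+\sum_{j<j'}\frac{Z_jZ_{j'}}{|x_j-x_{j'}|}.$$

The operator $h(x)$ acts on the space $\mathcal H_{el}$ of antisymmetric functions of the electron positions and spins. All operators are real, and we use real Hilbert spaces. We set $E(x)=\inf\sigma(h(x))$ and $E_0=\inf E$. Our only hypothesis is

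> **(B)** $E_0<\liminf_{|x|\to\infty}E(x)$, and $E_0$ is a discrete eigenvalue of $h(x)$ whenever $E(x)=E_0$.

This holds for all neutral molecules, by theorems of Zhislin, Morgan–Simon and Lieb–Thirring [LT]; see [AL, Section 1.1]. For an anion such as $FHF^-$, it remains an assumption. Since $E$ is continuous and diverges at collisions, the set $\mathcal M=\{E=E_0\}$ is compact and free of collisions.

We let $\mathcal E_k(\epsilon)$ be the $k$-th min–max value of $H(\epsilon)$, either on the whole space or, when $m\ge2$, at total orbital angular momentum $J$. In the second case each multiplet is counted once. This amounts to replacing $\mathcal H_{el}$ by $\mathcal H_{el}\otimes\mathbb R^{2J+1}$ and keeping only the rotation invariant states.

The nuclear kinetic energy is $\|A_\epsilon\nabla_x\psi\|^2$, where $A_\epsilon$ is the positive matrix with

$$(A_\epsilon^2)_{jl}=\frac{\delta_{jl}}{2M_j}+\frac1{2M_0},\qquad\text{so that}\quad\|A_\epsilon\|^2=O(\epsilon^\kappa).$$

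For a function $U\ge0$ on $\mathbb R^n$, we define

$$\omega[U]=\inf\big\{s>0:\ \{U\le s\}\text{ contains a ball of radius }s^{-1/2}\big\}.$$

This quantity is monotone in $U$. It satisfies $\omega[CU]\le C\omega[U]$ for $C\ge1$, and it scales like the spectrum of $-\Delta+U$. The exponent in (1.1) is determined by

$$\omega(\epsilon):=\omega\big[E(A_\epsilon\,\cdot\,)-E_0\big]\asymp\epsilon^a. \tag{2.1}$$

Thus $a$ depends only on the ground state surface, even at a crossing.

**Explicit Computations.** Suppose all $\kappa_j=4$, and the largest ball in $\{E\le E_0+s\}$ has radius of order $s^\theta$. Then $a=4/(1+2\theta)$, and the harmonic case is $\theta=1/2$. For the surface $a_1W^2+(a_2\epsilon-a_3W)Z^2+a_4Z^4$ of [HJ1], with $a_3^2<4a_1a_4$ and $a_2\ge0$, the sublevel set at height $\epsilon^2$ has sides $\epsilon$ and $\epsilon^{1/2}$. With the masses of [HJ1], (2.1) gives $a=2$, as found there.

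The next computation is formal, and serves only to explain the difficulty. On the line, let a very large rank one potential impose the constraint $(t^2+x^2)u_2=t^{3/2}xu_1$. The allowed direction makes an angle of about $t^{1/2}f(x/t)$ with the first axis, where $f(x)=x/(1+x^2)$. As $t\to0$, this angle tends to zero uniformly. Yet following it costs the kinetic energy $|u(0)|^2\int f'^2=\frac\pi4|u(0)|^2$. So the limit contains a delta interaction that the lowest eigenvalue of the potential does not see. In higher dimensions, such interactions live on hypersurfaces, which we call *walls*.

Our last example concerns remainders. On $\mathbb R^2$, with $z=x_1+ix_2$ and $u=(u_1,u_2)\in\mathbb C^2$, consider the form

$$\int|\nabla u|^2+|x|^2|u|^2+t^{-4}|zu_1-tu_2|^2 .$$

The lowest eigenvalue of the potential is exactly $|x|^2$. Nevertheless, the ground state energy satisfies

$$\lambda_1(t)-2\asymp1/|\log t|. \tag{2.2}$$

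To see this, write $u=e^{-|x|^2/2}g$. The form minus $2\|u\|^2$ becomes

$$\mathcal D(g)=\int e^{-|x|^2}\big(|\nabla g|^2+t^{-4}|zg_1-tg_2|^2\big).$$

For the upper bound, let $g_2$ be the logarithmic cutoff between $|x|=t$ and $|x|=t^{1/2}$, and let $g_1=tg_2/z$. For the lower bound, note that no non-zero constant satisfies $zg_1=tg_2$ on a disc. By scaling and compactness, the mean of $|g|^2$ over $|x|<t$ is therefore at most $C\mathcal D(g)$. The means of $g$ over $|x|<t$ and $|x|<1$ differ by at most $C(|\log t|\,\mathcal D(g))^{1/2}$. The Gaussian Poincaré inequality then gives $\|u\|^2\le C|\log t|\,\mathcal D(g)$.

## 3 Mathematical Considerations

Throughout, *subanalytic* means globally subanalytic, and *definable* means definable in the o-minimal structure $\mathbb R_{an,exp}$. A family has one of these properties if it has it jointly in the variables and in a finite-dimensional parameter $p$. Both classes are stable under first order definitions. We use cell decomposition, definable choice and uniform finiteness freely [vdD, DM], together with the following facts.

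**(T1)** A definable subset of $(0,1)$ that accumulates at $0$ contains an interval $(0,t_0)$. A subanalytic function of $t$ either vanishes for small $t>0$ or is asymptotic to $Ct^a$, with $C\neq0$ and $a\in\mathbb Q$ [DM].

**(T2)** For a subanalytic family $f_p$ of functions of one variable, there are a constant $C$ and a subanalytic family of finite sets $\Gamma_p$, off which $f_p$ is $C^1$ and
$$|f_p'|\le C|f_p|/\operatorname{dist}(\cdot,\Gamma_p).$$
This follows by differentiating the Lion–Rolin preparation $f=c(p)|s-\theta(p)|^rU$, in which $U$ is an analytic unit in bounded monomials of $|s-\theta(p)|$ [LR].

**(T3)** A function is *constructible* if it is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions. Such functions are definable. If $f(p,s)$ is constructible and integrable in $s$ for each $p$, then $\int f(p,s)\,ds$ is constructible [CM, Theorem 1.3].

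**(T4)** The members of a uniformly bounded definable family of sets of dimension at most $d$ can be covered by $Cr^{-d}$ balls of radius $r\le1$, with $C$ uniform [YC, Chapter 5]. If the family is subanalytic and its members are compact, their Hausdorff limits are subanalytic [LS]. These limits have dimension at most $d$, by the covering bound.

**Lemma 3.1.** *Consider definable families of sets and functions in a fixed bounded part of $\mathbb R^d$. The constants $C$ below depend only on the family.*

*(a) If $X_p$ contains no ball of radius $r$, then $|X_p|\le Cr$.*

*(b) If $|f_p|\le1$, then $f_p$ is $C^1$ with $|\nabla f_p|\le L$ outside a set of measure at most $C/L$.*

*(c) Let $v_p(y,s)$ be defined for $|s|<\tau$, where $\tau$ is one of the parameters, and let $|v_p|\le1$. For all $y$ outside a set of measure at most $C/L$, we have*
$$|\nabla_yv_p|\le L\,(1+\tau|\partial_sv_p|)$$
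*at every $s$ for which $v_p$ is differentiable at $(y,s)$.*

*(d) If the $g_p$ are uniformly bounded and $\sigma>0$, the parameter set has a finite definable partition such that $\|g_p-g_{p'}\|_{L^1}\le\sigma$ within each piece.*

*(e) If $\dim X_p\le d-2$ and $0<\rho<1/2$, there is a Lipschitz function $0\le\zeta\le1$ that vanishes within distance $\rho$ of $X_p$ and satisfies $\int|\nabla\zeta|^2+|\{\zeta\ne1\}|\le C/|\log\rho|$.*

We now introduce the operators of the general theorem. A *potential* is a locally bounded function $V$ on $\mathbb R^n$ whose values are non-negative real symmetric $N\times N$ matrices. Its lowest eigenvalue is denoted by $\mu(x)$.

The symmetry group $G$ is either trivial or $SO(3)$. In the second case, $G$ acts diagonally on $\mathbb R^n=(\mathbb R^3)^m$, with $m\ge2$, and by an orthogonal representation $D$ on $\mathbb R^N$. We then assume $V(Rx)=D(R)V(x)D(R)^{-1}$, and we call $u$ *invariant* if $u(Rx)=D(R)u(x)$.

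We let $\lambda_k(V;\Omega)$ be the $k$-th min–max value of

$$q_V(u)=\int|\nabla u|^2+\langle Vu,u\rangle$$

on the invariant functions in $H^1_0(\Omega;\mathbb R^N)$, and we write $\lambda_k(V)=\lambda_k(V;\mathbb R^n)$.

The *tube* $\mathcal T(x,r)$ is the open $r$-neighborhood of the orbit $Gx$. The *slice* $S(x,r)$ is the ball of radius $r$ about $x$ in the affine space normal to the orbit at $x$. We define $\lambda_k(V;S(x,r))$ from the flat form on the slice, using the functions that are invariant under the stabilizer of $x$.

For $G=SO(3)$, a configuration is either non-collinear, collinear and non-zero, or zero. The stabilizers are $\{1\}$, $SO(2)$ and $G$, respectively. We let $\varrho(x)$ be the distance from $x$ to the configurations of a more symmetric type, with $\varrho=\infty$ if $x=0$ or $G$ is trivial. The next lemma is a quantitative form of the Eckart frame.

**Lemma 3.2.** *There is a $K_0$ such that, if $K\ge K_0$ and $\varrho(x)\ge Kr$, then*
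$$\lambda_k(V;\mathcal T(x,r))=(1+O(1/K))\,\lambda_k(V;S(x,r)).$$
*The constants depend only on $n$ and $D$.*

Lemmas 3.1 and 3.2 are proved in Section 4. They give the order of magnitude of the eigenvalues.

**Proposition 3.3.** *For a subanalytic family of potentials $V_p$, there are constants $c,C_k>0$ such that*
$$c\,\omega[\mu_p]\le\lambda_1(V_p)\le\lambda_k(V_p)\le C_k\,\omega[\mu_p].$$

**Proof.** We include dilations and the centers of balls and cubes among the parameters.

For the lower bound, we may assume $\omega[\mu]>0$ and rescale so that $\omega[\mu]=2$. Then $\{\mu\le1\}$ contains no unit ball. By Lemma 3.1(a), it fills at most half of any cube $Q$ of a fixed large side. Poincaré's inequality gives
$$\int_Q|u|^2\le C\int_Q|\nabla u|^2+C\int_{Q\cap\{\mu>1\}}|u|^2 ,$$
and we sum over a tiling by such cubes.

For the upper bound, take any $s>\omega[\mu]$ and rescale so that $s=1$. Then $\mu\le1$ on some unit ball. Let $e(x)$ be a subanalytic unit eigenvector for $\mu(x)$. By Lemma 3.1(b) and (T4), there is a fixed $L$ with the following property. On at least half of this ball, $e$ is $C^1$ with $|\nabla e|\le L$, and, if $G=SO(3)$, the distance to the collinear configurations is at least $1/L$.

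By Lemma 3.1(a), these conditions hold on a ball of fixed radius. Its center $x$ has trivial stabilizer, and Lemma 3.2 applies to a slice $S(x,r)$ inside it, with $r$ fixed. The trial functions $\chi e$ on this slice, with $\chi$ scalar, give $\lambda_k\le C_k$. ∎

**Remark.** Apply this to $V+R\,\mathbf 1_{|x|\le R}$ and to $\mu+R\,\mathbf 1_{|x|\le R}$, and let $R\to\infty$. It follows that, for subanalytic $V$, the operator $-\Delta+V$ has discrete spectrum if and only if $-\Delta+\mu$ does. Dall'Ara [Da] proved this for real $2\times2$ polynomial potentials.

The following lemma is the heart of the paper. It says that an energy bound along one sequence of parameters persists on a definable set. Let $B_r$ denote the ball of radius $r$ about the origin.

**Lemma 3.4.** *Let $W_p$ be a subanalytic family of potentials on $\overline{B_1}$. Let $p_i$ be a sequence of parameters, and let $u_i\in H^1_0(B_{1/2})$ satisfy*
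$$\sup_i\|u_i\|_\infty<\infty,\qquad u_i\to u\ \text{ in }L^2,\qquad q_{W_{p_i}}(u_i)\le\ell .$$
*For each $\delta>0$, there is a definable set $\mathcal P$ that contains $p_i$ for infinitely many $i$ and has the following property. For every $p\in\mathcal P$, some $v\in H^1_0(B_1)$ satisfies $\|v-u\|\le\delta$ and $q_{W_p}(v)\le\ell+\delta$.*

The proof is in Section 4. In the next statement, the potentials are equivariant under a compact group of orthogonal transformations, and $\lambda_k$ refers to invariant functions.

**Corollary 3.5.** *If $\lambda_k(W_{p_i};B_{1/2})\le\ell$ for all $i$, and $\delta>0$, then $\lambda_k(W_p;B_1)\le\ell+\delta$ on a definable set that contains $p_i$ for infinitely many $i$.*

**Proof.** Let $u_i^1,\dots,u_i^k$ be the first $k$ orthonormal invariant eigenfunctions. Since $W_p\ge0$, the Trotter formula gives $|u_i^j|\le e^{\ell}e^{\Delta}|u_i^j|$, so they are uniformly bounded. Along a subsequence, they converge in $L^2$ to orthonormal invariant functions $u^j$.

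For a unit vector $\beta\in\mathbb R^k$, set $u_\beta=\sum\beta_ju^j$. We apply Lemma 3.4 successively to the $u_\beta$, with $\beta$ in a finite $\delta$-net, and intersect the resulting sets. For $p$ in the intersection we obtain functions $v_\beta$. Averaging over the group makes them invariant and preserves both bounds.

Some $u_\beta$ is orthogonal to the first $k-1$ invariant eigenfunctions for $W_p$ on $B_1$. For a neighboring $\beta'$ in the net, the component of $v_{\beta'}$ orthogonal to those eigenfunctions has norm at least $1-2\delta$. Hence $(1-2\delta)^2\lambda_k(W_p;B_1)\le\ell+\delta$. Since $\delta$ is arbitrary, this suffices. ∎

We can now prove the general theorem.

**Theorem 3.6.** *Let $V_t$, $0<t<1$, be a subanalytic family of potentials. Either $\lambda_k(V_t)=0$ for all $k$ and all small $t$, or there are $a\in\mathbb Q$ and constants $0<c_k<\infty$ such that, as $t\to0$,*
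$$\lambda_k(V_t)=c_k\,t^a\,(1+o(1))\quad\text{for every }k,\qquad\text{and}\qquad\omega[\mu_t]\asymp t^a .$$

**Remarks.**

1. Hermitian potentials are included, by identifying $\mathbb C^N$ with $\mathbb R^{2N}$. By (2.2), the term $o(1)$ cannot be replaced by $O(t^b)$ for any $b>0$.
2. After a linear change of variables, the theorem covers $-\sum_j t^{\kappa_j}\partial_j^2+V(t,x)$ whenever $V\ge0$ is polynomial, or is analytic on a compact box in $(t,x)$ and constant outside it.

**Proof.** The function $\omega[\mu_t]$ is finite and subanalytic. If it vanishes for small $t$, Proposition 3.3 gives the first alternative. Otherwise it is asymptotic to $Ct^a$, and we rescale $V_t$ so that $c\le\lambda_k(V_t)\le C_k$.

It remains to show that $\lambda_k(V_t)$ converges. Let $\ell$ be its lower limit, attained along $t_i\to0$, and fix a small $\delta>0$.

*Localization.* For large $i$, choose a $k$-dimensional space of invariant functions on which $q_{V_{t_i}}\le(\ell+\delta)\|\cdot\|^2$. Let $u^1,\dots,u^k$ be an orthonormal basis of it. We cut space by a random partition of a standard kind (see, e.g., [LN]).

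Take a maximal family of orbits $Gx_\alpha$ at mutual distances at least $L\ge1$. Choose radii $\rho_\alpha$ independently and uniformly in $[L,2L]$, and set
$$\chi(x)=\min\Big(1,\ \inf_\alpha|\operatorname{dist}(x,Gx_\alpha)-\rho_\alpha|\Big).$$
At most $7^n$ of the orbits come within $3L$ of a given point $x$. So $\chi(x)<1$ with probability $O(1/L)$, and some choice of radii gives
$$\int_{\{\chi<1\}}\sum_j\big(|\nabla u^j|^2+|u^j|^2\big)\le C/L .$$
For a large $L$, independent of $i$, the Rayleigh quotient on the span of the $\chi u^j$ is then at most $\ell+2\delta$.

We divide $\{\chi>0\}$ into cells according to which of the inequalities $\operatorname{dist}(x,Gx_\alpha)<\rho_\alpha$ hold. The cells are disjoint, open and invariant, and each lies in a tube of radius $2L$. The Dirichlet problem on their union is a direct sum. Hence at most $k$ cells together carry $k$ eigenvalues below $\ell+3\delta$.

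*Adjustment of the tubes.* Let $K=1/\delta$. Starting from the tubes that contain these cells, we repeat two operations as long as possible.

- If $\varrho(x)<2Kr$, we move the center of $\mathcal T(x,r)$ to a nearest point of more symmetric type and replace $r$ by $(2K+1)r$.
- If $\mathcal T(x,2r)$ meets $\mathcal T(x',2r')$, we replace $\mathcal T(x,r)$ and $\mathcal T(x',r')$ by $\mathcal T(x,3r+3r')$.

The union of the tubes only increases, and the process stops within $3k$ steps. It produces tubes $\mathcal T(x^j,r_j)$ and integers $k_j\ge0$ with $\sum k_j=k$, such that

$$\varrho(x^j)\ge2Kr_j,\qquad\text{the tubes }\mathcal T(x^j,2r_j)\text{ are disjoint,} \tag{3.1}$$

and $\lambda_{k_j}(V_{t_i};\mathcal T(x^j,r_j))\le\ell+3\delta$. We discard the tubes with $k_j=0$. Along a subsequence, the number of tubes, the $k_j$, the $r_j$ and the types of the centers do not depend on $i$. We rotate the collinear centers onto the third axis.

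*Passage to all small $t$.* Let the parameter $p=(t,x^1,x^2,\dots)$ range over the subanalytic set of points with centers of these types that satisfy (3.1). We identify the normal space at $x^j$ with a fixed Euclidean space by an isometry $\iota$ that depends semialgebraically on $x^j$ and commutes with the stabilizer. For a collinear center $(b_le_3)_l$, such an isometry is obtained by choosing an orthonormal basis of $b^\perp\subset\mathbb R^m$.

The potentials
$$W_p^j(z)=(2r_j)^2\,V_t(x^j+2r_j\,\iota z)$$
form subanalytic families on the unit ball. For each $j$ in turn, we apply Lemma 3.2, then Corollary 3.5, and then Lemma 3.2 again. We obtain a definable set $\mathcal P$ that contains infinitely many terms of our sequence, and on which
$$\lambda_{k_j}(V_t;\mathcal T(x^j,2r_j))\le\ell+C\delta\qquad\text{for all }j.$$
Here $C$ is independent of $\delta$. Since the tubes are disjoint, $\lambda_k(V_t)\le\ell+C\delta$ on $\mathcal P$.

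The projection of $\mathcal P$ to the $t$-axis is definable and accumulates at $0$. By (T1), it contains all small $t$. Thus $\limsup\lambda_k(V_t)\le\ell+C\delta$, and we let $\delta\to0$. ∎

We return to the molecule. Since no spectral gap above $E(x)$ is available, we reduce to a matrix potential by a Schur complement.

**Proposition 3.7.** *Assume (B). There are a compact, rotation invariant, semialgebraic neighborhood $O$ of $\mathcal M$ and an equivariant subanalytic potential $V$, analytic on $O$ and equal to the identity outside $O$, with the following properties.*

*(a) $\mu(x)\asymp E(x)-E_0$ on $O$.*

*(b) Let $\lambda_k(\epsilon)=\lambda_k(V(A_\epsilon\,\cdot\,))$, with $G=SO(3)$ if $J$ is fixed and $G$ trivial otherwise. For each $k$, each $\delta>0$ and all small $\epsilon$,*
$$(1-\delta)\lambda_k(\epsilon)-C_\delta\epsilon^\kappa\ \le\ \mathcal E_k(\epsilon)-E_0\ \le\ (1+\delta)\lambda_k(\epsilon)+C_\delta\epsilon^\kappa .$$

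*(c) For small $\epsilon$, the essential spectrum of $H(\epsilon)$ lies above $E_0+c$, for some $c>0$.*

**Proof.** *Construction.* Let $F\subset\mathcal H_{el}$ be the finite-dimensional space of states whose spatial parts are Hermite functions of total degree at most $d$. It is rotation invariant. Let $\Pi_F$ be the orthogonal projection onto it, and set
$$\hat h(x)=h(x)-E_0+\Pi_F .$$
For $x\in\mathcal M$ and large $d$, $\Pi_F$ is injective on the kernel of $h(x)-E_0$. By (B), $\hat h(x)$ is then strictly positive.

By Hardy's inequality, $h(x):H^1\to H^{-1}$ is locally Lipschitz in $x$ away from collisions. By compactness and monotonicity in $d$, we can fix $d$ and a collision-free $O$ such that $\hat h\ge c>0$ near $O$. There we define, as operators on $F$,
$$\Gamma_l=\Pi_F\hat h^{-l}\Pi_F,\qquad\Phi=\hat h^{-1}\Gamma_2^{-1/2},\qquad V=\Phi^*(h-E_0)\Phi=\Gamma_2^{-1/2}(\Gamma_1-\Gamma_1^2)\Gamma_2^{-1/2}.$$
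The map $\Phi(x):F\to\mathcal H_{el}$ is an equivariant isometry that is Lipschitz in $x$. The matrix $V$ is non-negative and equivariant.

To prove analyticity near a point $x^0$, we use Hunziker's theorem [Hu]; see also [KMSW]. Choose $f_j\in C_0^\infty(\mathbb R^3)$ with $f_j(x_l^0)=\delta_{jl}$. Applied to each electron, the map $y\mapsto y+\sum_j(x_j-x_j^0)f_j(y)$ induces a unitary $U(x)$. The theorem says that $U(x)h(x)U(x)^{-1}$ extends to an analytic family of type (A).

Hermite functions are entire, and the distortion has compact support in $y$. So $U(x)\varphi$ is analytic in $x$ for $\varphi\in F$. Hence $U\hat hU^{-1}$, the $\Gamma_l$ and $V$ are analytic.

*Proof of (a).* Since $\Pi_F\Phi$ is invertible, each electronic state can be written as $\psi=\Phi b+w$, with $b\in F$ and $w\perp F$. Since $(h-E_0)\Phi b\in F$, there is no cross term in the energy:

$$\langle\psi,(h-E_0)\psi\rangle=\langle Vb,b\rangle+\langle w,\hat hw\rangle\ \ge\ \langle Vb,b\rangle+c\|w\|^2. \tag{3.2}$$

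If $\psi$ is normalized and the left side is small, then $|b|\ge1/2$. This gives $\mu\le C(E-E_0)$. The inequality $\mu\ge E-E_0$ holds because $V$ is a compression of $h-E_0$.

*Proof of (b).* Let $H_0$ be the operator with form $\|A_\epsilon\nabla\psi\|^2+\langle\psi,(h-E_0)\psi\rangle$. We have $|\sum p_i|^2\le C(h-E_0+1)$ and $1/M_0=O(\epsilon^\kappa)$. So, for small $\epsilon$, the Cauchy–Schwarz inequality gives

$$(1-\delta)H_0-C_\delta\epsilon^\kappa\le H(\epsilon)-E_0\le(1+\delta)H_0+C_\delta\epsilon^\kappa. \tag{3.3}$$

It therefore suffices to prove (b) for $H_0$. Since $\mu$ vanishes on $\mathcal M$ and $A_\epsilon\to0$, Proposition 3.3 shows that $\lambda_k(\epsilon)\to0$.

Let $0\le\chi\le1$ be smooth and invariant, supported inside $O$, and equal to $1$ near $\mathcal M$. Where $\chi\ne1$, both $V$ and $h-E_0$ are bounded below by a positive constant. Let $0\le f\le1$ be smooth, equal to $1$ on $[0,\gamma/2]$ and to $0$ on $[\gamma,\infty)$, with $\gamma=c\delta$. We use the maps
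$$u\mapsto\chi\Phi u\qquad\text{and}\qquad\psi\mapsto\chi f(V)\Phi^*\psi .$$
Both are equivariant pointwise contractions that are Lipschitz in $x$. So each sends a state of kinetic energy $T$ and norm $1$ to one of kinetic energy at most $(1+\delta)T+C_\delta\epsilon^\kappa$.

The first map does not increase the potential energy. For the second, $\Phi^*\psi=b+\Phi^*w$, and (3.2) gives
$$|V^{1/2}f(V)\Phi^*\psi|\le|V^{1/2}b|+\gamma^{1/2}\|w\|\le(1+\delta)^{1/2}\langle\psi,(h-E_0)\psi\rangle^{1/2}.$$
Each map decreases the norm by at most $C_\delta$ times the square root of the potential energy. For the second map this follows from (3.2) and $|b-f(V)b|^2\le(2/\gamma)\langle Vb,b\rangle$.

The min–max principle, applied with the first map, gives the upper bound in (b). In particular, the first $k$ min–max values of $H_0$ tend to $0$. Applied with the second map, it then gives the lower bound.

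*Proof of (c).* The operator $H_0+\mathbf 1_O\Pi_F$ is bounded below by a positive constant independent of $\epsilon$. By Rellich's theorem, $\mathbf 1_O\Pi_F$ is form compact relative to $H_0$. Now use (3.3). ∎

**Theorem 3.8.** *Assume (B). There is a rational number $a\in(0,\kappa)$ such that $\omega(\epsilon)\asymp\epsilon^a$. For every $k$, on the whole space or, when $m\ge2$, at any fixed $J$, the level $\mathcal E_k(\epsilon)$ is a discrete eigenvalue for small $\epsilon$, and*
$$\mathcal E_k(\epsilon)=E_0+c_k\,\epsilon^a+o(\epsilon^a),\qquad0<c_k<\infty .$$
*In particular, this holds for every neutral molecule.*

**Remark.** The exponent is independent of $k$ and $J$. We do not assert that the $c_k$ are distinct. Rotation and tunneling can produce splittings of smaller order.

**Proof.** The potentials $V(A_\epsilon\,\cdot\,)$ form a subanalytic family. The quantity $\tilde\omega(\epsilon)=\omega[\mu(A_\epsilon\,\cdot\,)]$ tends to $0$, and it is comparable to $\omega(\epsilon)$ by Proposition 3.7(a).

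We claim that $\tilde\omega(\epsilon)/\epsilon^\kappa\to\infty$. Otherwise, by (T1), $\tilde\omega<C\epsilon^\kappa$ for small $\epsilon$. Then $\{\mu\le C\epsilon^\kappa\}$ contains a translate of the ellipsoid $(C\epsilon^\kappa)^{-1/2}A_\epsilon B_1$. Since $A_\epsilon^{-2}\le\operatorname{diag}(2M_j)$, this ellipsoid contains a segment of fixed length and direction along which only nucleus $1$ moves. In the limit $\epsilon\to0$, we find a segment in $\mathcal M$.

Extend it to a maximal segment in the compact set $\mathcal M$. In $O$, we have $\mathcal M=\{\det V=0\}$, and $\det V$ is analytic. So $\det V$ also vanishes beyond the endpoints of the segment. This contradiction proves the claim.

Theorem 3.6 now gives $\lambda_k(\epsilon)\sim c_k\epsilon^a$, with $0<a<\kappa$. We divide the inequalities of Proposition 3.7(b) by $\epsilon^a$, and let first $\epsilon$ and then $\delta$ tend to $0$. Discreteness follows from Proposition 3.7(c). ∎

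## 4 Technicalities

It remains to prove Lemmas 3.1, 3.2 and 3.4.

**Proof of Lemma 3.1.** (a) Each point of $X_p$ lies within $r$ of the boundary of $X_p$, which has dimension less than $d$. Apply (T4).

(b) The function $f_p$ is $C^1$ off a null set. On each line parallel to an axis, its components have a bounded number of intervals of monotonicity. Hence $\int|\nabla f_p|\le C$, and we apply Chebyshev's inequality.

(c) On the set of exceptional $y$, choose definably a point $s=\sigma(y)$ where the inequality fails. By (b), outside a set of measure $C/L$, both $\sigma/\tau$ and $g(y)=v_p(y,\sigma(y))$ have gradients bounded by $L$. At such a point, $\nabla_yv_p=\nabla g-\partial_sv_p\,\nabla\sigma$ satisfies the inequality, which is a contradiction.

(d) Partition the parameters according to the values of $g_p$, to within $\sigma'$, at the points of a grid of mesh $r$. If $p$ and $p'$ lie in the same piece, the set $\{|g_p-g_{p'}|>\sigma'\}$ misses the grid. By (a), its measure is at most $Cr$, with $C$ independent of $r$ and $\sigma'$. Take $r$ and $\sigma'$ small.

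(e) By (T4), the $r$-neighborhood of $X_p$ has measure at most $Cr^2$. Let $\zeta$ be affine in $\log\operatorname{dist}(\cdot,X_p)$ between the distances $\rho$ and $\rho^{1/2}$, and sum over dyadic shells. ∎

**Proof of Lemma 3.2.** We may assume $G=SO(3)$ and $x\neq0$. We write $S=S(x,r)$, and $w\times x=(w\times x_j)_j$ for $w\in\mathbb R^3$. If $w$ is orthogonal to the Lie algebra of the stabilizer, then $|w\times x|\ge\varrho(x)|w|$.

A point of an orbit that is closest to $x$ lies in the normal space at $x$. Hence $\mathcal T(x,r)=GS$. Let $x'\in S$, and let $R$ be the rotation by $\varphi$ about a unit vector $w$. Since $x'\perp w\times x$, Rodrigues' formula gives
$$\langle x'-Rx',x\rangle=(1-\cos\varphi)\,\langle w\times x',w\times x\rangle .$$
If $x$ is non-collinear, the last factor is at least $|w\times x|(|w\times x|-r)>0$. If $x$ is collinear along the unit vector $e$, it equals $|w\times e|^2\langle x',x\rangle$, and $\langle x',x\rangle>0$. Thus $Rx'$ is strictly farther from $x$ than $x'$ is, unless $R$ fixes $x$. So two points of $S$ on the same orbit differ by an element of the stabilizer. Consequently, restriction identifies the two spaces of invariant functions.

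The differential of $(R,x')\mapsto Rx'$ at $(1,x')$ is $(w,\dot x')\mapsto w\times x'+\dot x'$. It differs from its value at $x'=x$ by at most $r|w|\le|w\times x|/K$. So the integral of an invariant scalar over the tube is a constant times its integral over $S$, up to a weight $1+O(1/K)$.

The derivative of an invariant $u$ in the direction $w\times x'$ is $O(|w||u|)$. Therefore
$$|\nabla u|=(1+O(1/K))\,|\nabla_Su|+O\big(|u|/(Kr)\big).$$
Poincaré's inequality on $S$ absorbs the last term. ∎

To prove Lemma 3.4, we must solve the problem across a wall, uniformly in the size of the potential. Exact solutions need not be definable, but almost exact ones can be chosen so.

**Lemma 4.1.** *Let $W_p$ be a subanalytic family of potentials on compact intervals $[\alpha_p,\beta_p]$, and let $\delta>0$. There is a definable family of functions $v_{p,\xi}\in H^1$, linear in $\xi\in\mathbb R^{2N}$, with boundary values $(v(\alpha_p),v(\beta_p))=\xi$, such that*
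$$\mathfrak w_p(\xi):=q_{W_p}(v_{p,\xi})$$
*is definable and is at most $1+\delta$ times the minimal energy for these boundary values.*

**Proof.** Choose subanalytic orthonormal eigenvectors $e_j$ of $W_p$, with eigenvalues $\mu_j$. By (T2), we can cut the interval at boundedly many points so that, on each piece,
$$|e_j'|\le C/d,\qquad|\mu_j'|\le C\mu_j/d,$$
where $d$ is the distance to the ends of the piece. It suffices to treat one piece $I=(\alpha,\beta)$. Indeed, we can then paste the solutions and minimize over the values at the cuts, which is a definable linear operation. All constants below are independent of $p$.

Write $Tv=(v',W^{1/2}v)\in L^2(I)^{2N}$, so that the energy is $\|Tv\|^2$. We first construct a uniformly bounded left inverse of $T$ on $H_0^1(I)$.

Set $b_j=(\mu_j+d^{-2})^{1/2}$ and $r_j=c/b_j$. Since $|b_j'|\le Cb_j/d$, a small $c$ gives $r_j\le d/2$ and $|r_j'|\le1/2$. Define
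$$\mathcal A_jf(s)=\frac12\int_{-1}^1f(s+\sigma r_j(s))\,d\sigma=\frac1{2r_j(s)}\int_{s-r_j(s)}^{s+r_j(s)}f .$$
The maps $s\mapsto s+\sigma r_j(s)$ are uniformly bi-Lipschitz on $I$, and they change $b_j$ by a bounded factor. Using the first expression for the first estimate, and the second expression for the second, we obtain

$$\|(\mathcal A_jf)'\|+\|b_j(f-\mathcal A_jf)\|\le C\|f'\|,\qquad\|(\mathcal A_jf)'\|+\|b_j\mathcal A_jf\|\le C\|b_jf\|. \tag{4.1}$$

Given $F=(F_1,F_2)\in L^2(I)^{2N}$, let $w\in H_0^1(I)$ be the primitive of $F_1$ minus its mean. Set
$$w_j=e_j\cdot w,\qquad\theta_j=\mu_j/b_j^2,\qquad g_j=\mu_j^{1/2}\,(e_j\cdot F_2)/b_j^2 .$$
By Hardy's inequality, $\|w_j'\|+\|w_j/d\|\le C\|F_1\|$. We also have $\|b_jg_j\|\le\|F_2\|$. Define $SF=\sum v_je_j$, where
$$v_j=w_j-\mathcal A_j(\theta_jw_j-g_j)=(1-\theta_j)w_j+(1-\mathcal A_j)(\theta_jw_j)+\mathcal A_jg_j .$$
Since $|\theta_j'|\le C/d$ and $b_j(1-\theta_j)\le1/d$, (4.1) gives $\|v_j'\|+\|b_jv_j\|\le C\|F\|$. Hence $SF\in H_0^1(I)$, and $\|TS\|\le C_0$.

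If $F=Tv$ with $v\in H_0^1(I)$, then $w=v$ and $g_j=\theta_jw_j$, so $SF=v$. Thus $Q=TS$ is a projection onto $\mathcal R=TH_0^1(I)$, of norm at most $C_0$.

Both $Q$ and $Q^*$ preserve constructible families of $L^2$ functions. To see this, note that $Q$ is a finite sum of products of the following bounded operators:

- multiplications by subanalytic functions that are bounded for each $p$;
- compositions with the maps $s\mapsto s\pm r_j(s)$;
- the integral operators given by the mean, by $F_1\mapsto w/d$, and by $b_j\mathcal A_jb_j^{-1}$.

The kernels are subanalytic, and are bounded in each variable when the other is fixed in $I$. So (T3) applies to these operators and to their adjoints.

We now turn $Q$ into an approximate orthogonal projection by Richardson's iteration. The operator $QQ^*$ vanishes on $\mathcal R^\perp$. On $\mathcal R$, it satisfies $1\le QQ^*\le C_0^2$, because $\langle Q^*F,F\rangle=\|F\|^2$ there.

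Let $v_0$ be the affine function with boundary values $\xi$, and let $v_*$ be the exact minimizer. Then $Tv_*\perp\mathcal R$ and $Tv_0-Tv_*\in\mathcal R$. Hence $(1-Q)Tv_0=(1-Q)Tv_*$. It follows that
$$F^{(l)}=(1-C_0^{-2}QQ^*)^l\,(1-Q)\,Tv_0$$
lies in $Tv_0+\mathcal R$ and satisfies
$$\|F^{(l)}-Tv_*\|\le(1-C_0^{-2})^l\,C_0\,\|Tv_*\| .$$
For a large $l$, independent of $p$, we define $v_{p,\xi}$ by $Tv_{p,\xi}=F^{(l)}$ and the prescribed boundary values. Its energy is at most $(1+\delta)\|Tv_*\|^2$. By (T3), both $v_{p,\xi}$ and its energy are constructible. ∎

**Proof of Lemma 3.4.** The argument is a comparison of variational limits, in the spirit of [DMo]. We discard sets of codimension two, project onto the low eigenvectors away from the walls, and use Lemma 4.1 across the walls. We pass to subsequences without changing notation. It suffices to obtain errors that tend to $0$ with $\delta$.

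**Step 1: The walls.** Choose subanalytic orthonormal eigenvectors $e_j(p,x)$, with eigenvalues $\mu_1\le\dots\le\mu_N$. Apply (T2) in each coordinate to the $\mu_j$, the $e_j$ and their first derivatives. We obtain a subanalytic family of compact sets $\Sigma_p\supset\partial B_1$, of dimension less than $n$, off which these functions are $C^2$ and
$$|\nabla e_j|\le C/d,\qquad|\nabla^2e_j|\le C/d^2,\qquad|\nabla\mu_j|\le C\mu_j/d,\qquad d=\operatorname{dist}(x,\Sigma_p).$$

We may assume $\Sigma_{p_i}\to\Sigma$ in the Hausdorff metric. By (T4), $\Sigma$ is subanalytic, of dimension less than $n$. We may also assume that the $e_j(p_i,\cdot)$ converge in $C^1_{loc}(B_1\setminus\Sigma)$.

By the bound on $\nabla\mu_j$, we may further assume that each of the finitely many components of $B_1\setminus\Sigma$ has an index $n_0$ with the following property. On that component, $\mu_j(p_i,\cdot)$ converges locally uniformly if $j\le n_0$, and tends to infinity locally uniformly if $j>n_0$.

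For any $p$, let $P_p(x)$ be the orthogonal projection onto the span of $e_1(p,x),\dots,e_{n_0}(p,x)$. This is a subanalytic family. On compact subsets of $B_1\setminus\Sigma$, we have
$$P_{p_i}\to P\ \text{ in }C^1,\qquad P_{p_i}W_{p_i}\to W^\flat\ \text{ uniformly},\qquad(1-P_{p_i})u_i\to0\ \text{ in }L^2 .$$
In particular, $Pu=u$.

**Step 2: Normal coordinates.** By cell decomposition, there is a compact subanalytic $\Sigma'\subset\Sigma$, of dimension at most $n-2$, such that $\Sigma\setminus\Sigma'$ is a finite disjoint union of analytic graphs that are open in $\Sigma$. For $0\le\zeta\le1$, we have

$$q_W(\zeta v)\le(1+\delta)\int_{\{\zeta\ne0\}}\big(|\nabla v|^2+\langle Wv,v\rangle\big)+(1+\delta^{-1})\|v\|_\infty^2\int|\nabla\zeta|^2. \tag{4.2}$$

Using Lemma 3.1(e), we may therefore assume that all the $u_i$ are supported in a compact set $X_0\subset\overline{B_{1/2}}\setminus\Sigma'$. This changes $\ell$ and $u$ by arbitrarily small amounts.

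Near $X_0\cap\Sigma$, we use normal coordinates $(y,s)\in Y\times[-2\tau_0,2\tau_0]$. Here $Y$ is a finite disjoint union of bounded open subanalytic subsets of $\mathbb R^{n-1}$, and $|s|=\operatorname{dist}(x,\Sigma)$. The chart is analytic up to the boundary, and its image lies in $B_{3/4}$. We arrange that every point of $X_0$ within $2\tau_0$ of $\Sigma$ lies in the chart, with $y$ in a fixed compact subset of $Y$.

The volume element is $(1+O(s))\,dS(y)\,ds$, where $dS$ is surface measure. Also, $|\nabla v|^2$ equals $|\partial_sv|^2$ plus a term comparable to $|\nabla_yv|^2$.

We now choose $\delta$, $L$, $\tau$, $\Lambda$ and $\mathcal P$, in this order. Constants called $C$ may depend on the chart, but not on these choices.

**Step 3: The problem across the wall.** Apply Lemma 4.1 to $s\mapsto W_p(y,s)$ on $[-\tau,\tau]$, with $(p,\tau,y)$ as the parameter. Restrict the resulting form $\mathfrak w$ to
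$$\mathcal V=\operatorname{Ran}P_p(y,-\tau)\oplus\operatorname{Ran}P_p(y,\tau).$$
Let $\nu_j$ be its eigenvalues, and $f_j$ definable orthonormal eigenvectors. Let $\varphi_j(y,s)$ be the function from Lemma 4.1 with boundary values $f_j$, composed with the radial retraction of $\mathbb R^N$ onto its unit ball. The retraction preserves the boundary values and does not increase the energy.

Write $q_y$ for the energy on the fiber over $y$. Then $|\varphi_j|\le1$ and $q_y(\varphi_j)\le\nu_j$. By orthogonality, $\varphi_j$ differs from the exact minimizer by a function of energy at most $\delta\nu_j$. Since exact minimizers depend linearly on their boundary values,

$$q_y\Big(\sum\alpha_j\varphi_j\Big)\le(1+C\sqrt\delta)\sum\nu_j\alpha_j^2. \tag{4.3}$$

For $\Lambda\ge1$, let $\Pi$ be the orthogonal projection of $\mathbb R^{2N}$ onto the span of the $f_j$ with $\nu_j\le\Lambda$. Set
$$\mathfrak w^\Lambda_p(\xi)=\sum_{\nu_j\le\Lambda}\nu_j(f_j\cdot\xi)^2+\Lambda|\xi-\Pi\xi|^2 .$$
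This form is bounded by $\Lambda$, and it is at most $\mathfrak w$ on $\mathcal V$.

Call $y$ *good* if the following conditions hold over a neighborhood of $y$:

- the $f_j$ are $C^1$ with $|\nabla f_j|\le L$, and the set $\{j:\nu_j\le\Lambda\}$ is constant;
- the $\varphi_j$ are jointly continuous, and $|\nabla_y\varphi_j|\le L(1+\tau|\partial_s\varphi_j|)$ wherever they are differentiable.

A bounded definable function that is continuous on each fiber is jointly continuous outside a lower-dimensional set of $y$ [vdD, Chapter 6, §2]. With Lemma 3.1(b) and (c), this shows that the definable set $Y_b$ of bad points has measure at most $C_\delta/L$, uniformly in $p$, $\tau$ and $\Lambda$.

Hence $Y_b$ lies within $\rho=(C'_\delta/L)^{1/(n-1)}$ of its boundary. The sets $\partial Y_b\times\{0\}$ form a definable family of dimension at most $n-2$. By Lemma 3.1(e), we can fix $L\ge1$ so large that, for all $p$ and $\Lambda$ and all $\tau\le\rho$, there is a cutoff $\zeta$ that vanishes near $Y_b\times[-2\tau,2\tau]$ and satisfies

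$$\int|\nabla\zeta|^2+|\{\zeta\ne1\}|\le\delta^2. \tag{4.4}$$

If $n=1$, there is no variable $y$, and we take $\zeta=1$.

Since $u\in H^1$, we can next fix $\tau\le\min(\tau_0,\rho,\delta/L^2)$ such that the trace $\xi(y)=(u(y,-\tau),u(y,\tau))$ belongs to $H^1(Y)$ and

$$\tau\int_Y|\nabla\xi|^2\le\delta. \tag{4.5}$$

We let $\mathcal S=Y\times(-\tau,\tau)$ and $X_1=\{x\in\overline{B_{3/4}}:\operatorname{dist}(x,\Sigma)\ge\tau/2\}$. Note that $X_0\setminus\mathcal S\subset X_1$.

**Step 4: A lower bound along the sequence.** Let $0\le\chi\le1$ be a Lipschitz function that equals $0$ within $\tau/2$ of $\Sigma$, and equals $1$ at distance at least $\tau$. Write $P_i=P_{p_i}$, and set
$$w_i=(1-P_i)u_i,\qquad\tilde u_i=u_i-\chi w_i .$$
The potential energy of $\tilde u_i$ is at most that of $u_i$.

Near $X_1$, $w_i\to0$ in $L^2$ and weakly in $H^1$. Since $P_i\nabla w_i=-(\nabla P_i)w_i$, we have
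$$\langle\nabla u_i-\nabla w_i,\nabla w_i\rangle=-\langle\nabla u_i,(\nabla P_i)w_i\rangle+\langle(\nabla P_i)u_i,\nabla w_i\rangle .$$
The integral of this expression against $\chi$ tends to $0$, because $w_i\to0$ and $(\nabla P_i)u_i$ converges strongly. Therefore
$$\|\nabla\tilde u_i\|^2=\|\nabla u_i\|^2-\int(2\chi-\chi^2)|\nabla w_i|^2+o(1),$$
and so $q_{W_{p_i}}(\tilde u_i)\le\ell+o(1)$.

Outside $\mathcal S$, we have $\tilde u_i=P_iu_i$, and we use weak lower semicontinuity. Inside $\mathcal S$, we drop the tangential derivatives. The traces $\xi_i$ of $\tilde u_i$ at $s=\pm\tau$ lie in $\mathcal V$, so the fiber energy is at least $(1+\delta)^{-1}\mathfrak w^\Lambda_{p_i}(\xi_i)$. These traces converge to $\xi$ in $L^2(Y)$. For each fixed $\Lambda$ and all large $i$, we obtain

$$\int_{X_0\setminus\mathcal S}\big(|\nabla u|^2+\langle W^\flat u,u\rangle\big)+\int_Y\mathfrak w^\Lambda_{p_i}(\xi)\,dS\le\ell+C\delta. \tag{4.6}$$

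**Step 5: The set $\mathcal P$.** Fix $\Lambda>\tau^{-2}$; its size is specified in Step 6. Take a small $\sigma>0$ and then a large index $i_0$. Let $\mathcal P$ be the set of $p$ that satisfy these conditions:

- $\Sigma_p$ lies within $\tau/4$ of $\Sigma$;
- on $X_1$, the functions $P_p$, $\nabla P_p$ and $P_pW_p$ are within $\sigma$ of their values for $p_{i_0}$;
- $p$ lies in a fixed piece of the partition of Lemma 3.1(d) for $\mathfrak w_p^\Lambda$, chosen to contain $p_i$ for infinitely many $i$.

This set is definable, and it contains $p_i$ for infinitely many $i$. For $p\in\mathcal P$, we have $|\nabla P_p|+|P_pW_p|\le C_\tau$ on $X_1$, with $C_\tau$ independent of $\Lambda$.

If $\sigma$ is small and $i_0$ is large, then $P_pu$ is within $\delta$ of $u$ in $L^2(X_0\setminus\mathcal S)$. Moreover, (4.6) gives

$$\int_{X_0\setminus\mathcal S}\big(|\nabla(P_pu)|^2+\langle W_pP_pu,P_pu\rangle\big)+\int_Y\mathfrak w^\Lambda_p(\xi)\,dS\le\ell+C\delta. \tag{4.7}$$

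**Step 6: The trial function.** Fix $p\in\mathcal P$. In $\mathcal S$, over good $y$, set
$$\tilde v(y,s)=\sum_{\nu_j\le\Lambda}\alpha_j(y)\,\varphi_j(y,s),\qquad\alpha_j=f_j\cdot\xi .$$
By (4.3), its fiber energy is at most $(1+C\sqrt\delta)\,\mathfrak w_p^\Lambda(\xi)$. Since $\xi$ is bounded and $y$ is good,
$$\int_{-\tau}^\tau|\nabla_y\tilde v|^2\,ds\le C\tau\big(|\nabla\xi|^2+L^2\big)+CL^2\tau^2\,\mathfrak w_p^\Lambda(\xi).$$
By (4.5), (4.7) and $\tau L^2\le\delta$, the integral of this over the good set is at most $C\delta$. The $\varphi_j$ are continuous and definable, hence piecewise $C^1$ on lines. So these bounds show that $\tilde v$ is locally $H^1$ over the good set.

The boundary values of $\tilde v$ are $\Pi\xi$, while those of $P_pu$ are $P_p\xi$. Here $P_p$ acts on the two components at $s=\pm\tau$. The mismatch is
$$b=(b_-,b_+)=\Pi\xi-P_p\xi=P_p(\Pi\xi-\xi).$$
By (4.7), $\int|b|^2\le C/\Lambda$. On the good set, $\int|\nabla b|^2$ is bounded independently of $\Lambda$ and $p$.

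Outside $\mathcal S$, we let $\tilde v$ be $P_pu$ plus the correction
$$\big(1-\Lambda^{1/2}(|s|-\tau)\big)_+\,P_p(y,s)\,b_\pm(y)\qquad\text{for }\pm s\ge\tau,\ y\text{ good}.$$
The traces now match. The correction is supported in $|s|\le2\tau$, and its energy is at most
$$C_\tau'\Big(\Lambda^{1/2}\int|b|^2+\Lambda^{-1/2}\int\big(|\nabla b|^2+|b|^2\big)\Big)=O(\Lambda^{-1/2}),$$
uniformly in $p\in\mathcal P$. The implied constant does not depend on $\Lambda$, so we may take $\Lambda$ in Step 5 large enough to make this at most $\delta^2$.

Finally, set $v=\zeta\tilde v$. The cutoff removes the region over $Y_b$ where $\tilde v$ is undefined, and $\tilde v$ vanishes for $y$ near $\partial Y$. Thus $v\in H_0^1(B_1)$. Since $\|\tilde v\|_\infty\le C$, the estimates (4.2), (4.4) and (4.7) give
$$q_{W_p}(v)\le\ell+C\sqrt\delta .$$
Outside a set of measure $C\delta$, we have $v=P_pu$. Hence $\|v-u\|\le C\sqrt\delta$, which proves the lemma. ∎
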